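\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Hypersurfaces with a unique star configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ be the variety of degree $d$ forms in $\CC[x_0,\ldots,x_n]$ that vanish on some star configuration of a given type. We finish deciding when $\cS$ is the space of all forms, and we compute $\dim\cS$ in every case. When $\cS$ is a proper subvariety, we prove that its generic member vanishes on exactly one star configuration of that type, except for three explicit families and the L\"uroth quartics. In particular, the generic Darboux curve of degree $d\geq 5$ has a unique inscribed complete $(d+1)$-gon.
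\end{abstract}

\maketitle

\section{Introduction}

Let $S=\CC[x_0,\ldots,x_n]$. Whenever forms are presented in a prescribed shape, as in Waring's problem, one asks whether the generic form has such a presentation, how many forms have one, and whether it is unique. We answer these questions for presentations
\begin{equation}\label{expression}
F=\sum_{\sigma\subseteq[l],\ |\sigma|=r}L_\sigma M_\sigma ,\qquad L_\sigma=\prod_{i\in\sigma}L_i,\quad M_\sigma\in S_{d-r}.
\end{equation}
Here $[l]=\{1,\ldots,l\}$, $r\le\min\{d,l\}$, and $L_1,\ldots,L_l$ are linear forms, any $\min\{l,n+1\}$ of which are independent.

Geometrically, \eqref{expression} says that $V(F)\subset\PP^n$ contains the {\bf star configuration} $\XX(l,r)$, the set of points lying on at least $l-r+1$ of the hyperplanes $V(L_i)$. Put
\[e=n-(l-r+1).\]
The configuration has dimension $e$, and is empty if $e<0$. Let $\cS\subseteq S_d$ be the closure of the set of forms \eqref{expression}. It is an irreducible variety.

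\begin{problem}\label{question}
For which $(n,l,r,d)$ is $\cS=S_d$? If $\cS\ne S_d$, what is $\dim \cS$, and on how many star configurations $\XX(l,r)$ does the generic $F\in\cS$ vanish?
\end{problem}

The first question is the subject of the paper \cite{CGVT1} of Carlini, Guardo and Van Tuyl, which builds on \cite{CVT}. Their main theorem \cite[Theorem 1.2]{CGVT1} says the following. If $e<0$, then $\cS=S_d$. If $e=0$, then $\cS=S_d$ exactly when $n=1$, or $r\le3$, or $(n,l)=(2,5)$ and $d\geq5$. If $e>0$, then $\cS\neq S_d$ for $d\gg0$. We remove the restriction on $d$ and answer all of Question \ref{question}.

\begin{thm}\label{mainresult}
Let $(n,l,r,d)\in\mathbb N_+^4$ with $r\le\min\{d,l\}$.
\begin{enumerate}
\item If $e>0$, then the generic form of degree $d$ has a presentation \eqref{expression} if and only if $r=1$ and
\[d\neq2,\ \binom{d+e}{e}\le l(e+1)\qquad\text{or}\qquad d=2,\ 2l>n.\]
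\item Suppose $\cS\ne S_d$. Then the generic $F\in\cS$ vanishes on exactly one star configuration $\XX(l,r)$, except in the following cases. In each of them there is more than one, and they form a family of dimension $f$.
\begin{enumerate}
\item[$(i)$] $l=r$ and $d=l+1$. Here $f=0$.
\item[$(ii)$] $r=1$, $d=2$ and $l\geq2$. Here $f=\binom l2$.
\item[$(iii)$] $r=2$, $3\le l\le n$ and $\binom{d+e-2}{e}<l$. Here $f=l\left(l-1-\binom{d+e-2}{e}\right)$.
\item[$(iv)$] $(n,l,r,d)=(2,5,4,4)$. Here $f=1$.
\end{enumerate}
\item Suppose $\cS\neq S_d$. Put $f=0$ outside the cases above. Put $h=ln$ if $r\geq2$, and $h=l(e+1)$ if $r=1$. Then
\[\dim S_d-\dim\cS=\sum_{i=0}^{r-1}\binom{l-r+i}{i}\binom{d-i+e}{e}-h+f.\]
\end{enumerate}
\end{thm}

The case $r=1$ concerns linear spaces on hypersurfaces and was known \cite{DM,BCFS}. Given this, part (1) is easy. Exception $(iv)$ is L\"uroth's classical porism. Most of our work goes into part (2) for configurations of points, that is, for $e=0$.

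For points with $n\ge3$ and $l\geq n+3$, part (3) says that $\cS$ has codimension $\binom ln-ln$ for all $d\geq r$. The dimension was computed for $n=2$ in \cite{CGVT2}. The formula for $n\geq3$ was proposed in the last section of that paper on the basis of computer experiments.

Uniqueness was open already in the plane. A curve of degree $d$ through the vertices of a complete $(d+1)$-gon is called a {\bf Darboux curve}. Barth \cite{Ba} showed that for $d\ge5$ the generic one has finitely many inscribed $(d+1)$-gons. The problem of finding their number is raised in \cite{ELS,ES} and recalled in \cite{CGVT2}. Le Potier and Tikhomirov \cite{LPT} settled $d=5$. They ask about $d\geq6$ in terms of the generic injectivity of the Barth map on Hulsbergen sheaves. Toma \cite{To} proved the analogous injectivity for polygons circumscribed about a conic. For $d\le 9$, the product of the number in question and the degree of the variety of Darboux curves is computed in \cite{ES}. So Theorem \ref{mainresult} gives:

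\begin{cor}
The generic Darboux curve of degree $d\geq5$ has exactly one inscribed complete $(d+1)$-gon. For $d=6,7,8,9$, the variety of Darboux curves has degree $583020$, $99951390$, $16059395240$, $2598958192572$, respectively.
\end{cor}

The paper is organized as follows. Section 2 collects facts on star configurations, and Section 3 treats $e>0$. In Section 4 we reduce uniqueness for points to the rank of a linear system. We compute this rank by induction in Sections 5 and 6. The method does not apply to six planes in $\PP^3$, which we treat in Section 7 by specializing them to the faces of a cube.

\section{Star Configurations}

We assume from now on that $e\ge0$. Write $c=l-r+1$ for the codimension of $\XX=\XX(l,r)$ and $I$ for its ideal. For the first lemma, see \cite[Proposition 2.9]{GHM} and \cite[Section 2]{CGVT1}.

\begin{lem}\label{basic}
The ideal $I$ is minimally generated by the $L_\sigma$ with $|\sigma|=r$. The ring $S/I$ is Cohen--Macaulay with $h$-vector $\big(\binom{c-1+i}{i}\big)_{0\le i<r}$. Hence
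\[HF(\XX,t)=\sum_{i=0}^{r-1}\binom{c-1+i}{i}\binom{t-i+e}{e}\qquad\text{for }t\geq r-1.\]
If $e=0$, this equals $\binom ln$, the number of points of $\XX$.
\end{lem}

\begin{lem}\label{recover}
If $r\geq2$, then $\XX(l,r)$ determines the set of hyperplanes $V(L_i)$.
\end{lem}

\begin{proof}
This is clear if $c=1$. For $c\geq2$ it suffices, by induction on $c$, to recover $\XX(l,r+1)$. Each of its components has codimension $c-1$ and contains $r$ components of $\XX$.

Conversely, let $\Lambda$ be a linear space of codimension $c-1$ containing $r$ components of $\XX$, and let $j$ of the hyperplanes contain $\Lambda$. Any other hyperplane contains at most one of these components, because two of them span $\Lambda$. Thus $j+r(c-j)\le l=c+r-1$, which gives $j\geq c-1$. So $\Lambda$ is a component of $\XX(l,r+1)$.
\end{proof}

Let $\mathcal H$ be the Grassmannian of $e$-planes if $r=1$, and the open subset of $(\check\PP^n)^l$ of hyperplanes in linearly general position if $r\geq2$. Then $\dim\mathcal H=h$. Let $\Sigma$ be the vector bundle over $\mathcal H$ with fibre $I_d$, and let
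\[\Phi:\Sigma\longrightarrow S_d\]
be the projection. Its image is dense in $\cS$.

\begin{proof}[Proof of Theorem \ref{mainresult}, (3), assuming (2).]
By Lemma \ref{recover}, the generic fibre of $\Phi$ has dimension $f$. So $\dim\cS=h+\dim I_d-f$, and Lemma \ref{basic} gives $\dim I_d$.
\end{proof}

\section{Configurations of positive dimension}

When $e>0$ and $r\geq2$, the configuration can be seen in the singularities of $F$.

\begin{lem}\label{sing}
Let $e>0$ and $r\geq2$. Every $F\in I_d$ is singular along the nonempty set $\XX(l,r-1)$. If $c\geq2$ and $F\in I_d$ is generic, then every star configuration $\XX'(l,r)\subseteq V(F)$ satisfies $\XX'(l,r-1)=\XX(l,r-1)$.
\end{lem}

\begin{proof}
The set $\XX(l,r-1)$ has dimension $e-1\geq0$. At each of its points at most $r-2$ of the $L_i$ are nonzero, so every $L_\sigma$ vanishes twice.

A generic $F\in I_d$ is smooth off $\XX$ by Bertini's theorem. Being singular at a given point of $\XX\setminus\XX(l,r-1)$ imposes $c$ conditions on $I_d$. So the singular points of $F$ outside $\XX(l,r-1)$ form a set of dimension at most $e-c$, which is empty if $e<c$. If $c\geq 2$, this forces $\XX'(l,r-1)\subseteq\XX(l,r-1)$. The two sets have the same number of components, so they are equal.
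\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult}, (1).]
For $r\geq2$, Lemma \ref{sing} shows that no smooth hypersurface contains an $\XX(l,r)$. For $r=1$ we are asking for an $e$-plane on the generic hypersurface. The case $d=1$ is trivial, and a quadric contains an $e$-plane if and only if its rank is at most $2l$. For $d\geq3$, the generic hypersurface contains an $e$-plane if and only if $\binom{d+e}{e}\le(e+1)(n-e)$, by \cite{DM}. Here $n-e=l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainresult}, (2), for $e>0$.]
If $c=1$, then $F=L_1\cdots L_lM$ with $M$ generic. As $n\geq2$, the form $M$ is constant or irreducible. So the configuration is unique unless $M$ is linear, which is case $(i)$. Now let $c\geq2$.

Suppose $r=1$. If $d\geq3$ and $\binom{d+e}e>(e+1)(n-e)$, then the generic hypersurface containing an $e$-plane contains only one, by the main theorem of \cite{BCFS}. If $d=2$, then $2l\le n$ and the generic $F\in\cS$ has rank $2l$. Its $e$-planes correspond to the maximal isotropic subspaces of $\CC^{2l}$, which form a family of dimension $\binom l2$. This is case $(ii)$.

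If $r\geq3$, uniqueness follows from Lemmas \ref{sing} and \ref{recover}.

Finally suppose $r=2$, so that $3\le l\le n$. Complete the $y_i=L_i$ to coordinates $y_1,\ldots,y_l,z_1,\ldots,z_e$. A generic $F\in I_d$ is
\[F=\sum_{|\beta|\le d-2}z^\beta F_\beta(y).\]
The $N=\binom{d+e-2}{e}$ forms $F_\beta$ have degree at least two, and are generic among those vanishing at the $l$ coordinate points of $\PP^{l-1}$. By Lemma \ref{sing}, every configuration in $V(F)$ is a cone with vertex $V(y_1,\ldots,y_l)$. So the configurations correspond to sets of $l$ independent points in the common zero locus $Y\subset\PP^{l-1}$ of the $F_\beta$.

The forms of any fixed degree at least two through the coordinate points cut them out as a reduced scheme. Hence, if $N\geq l$, then $Y$ consists of the coordinate points alone. If $N<l$, then $Y$ is a smooth complete intersection of dimension $l-1-N$ spanning $\PP^{l-1}$. It is irreducible if $N<l-1$, and it has at least $2^{l-1}>l$ points if $N=l-1$. This gives case $(iii)$.
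\end{proof}

\section{Interlude: from uniqueness to linear algebra}

By \cite[Theorem 1.2]{CGVT1}, we may assume in the rest of the paper that $e=0$, $n\geq2$ and $r\geq4$. Thus $l=n+r-1$, and we write $\XX(l)$ for $\XX(l,r)$.

Let $H_i=\ker L_i\subset\CC^{n+1}$. For $\alpha\subset[l]$ with $|\alpha|=r-1$, choose $p_\alpha\in\CC^{n+1}$ such that $L_i(p_\alpha)\neq0$ exactly when $i\in\alpha$. These vectors represent the points of $\XX$. Given a presentation \eqref{expression}, put $Q_i=\sum_{\sigma\ni i}L_{\sigma\setminus i}M_\sigma$. Then
\begin{equation}\label{values}
Q_i(p_\alpha)=\begin{cases}(L_\alpha M_{\alpha\cup i})(p_\alpha)& \text{if } i\notin\alpha,\\ 0&\text{if } i\in\alpha.\end{cases}
\end{equation}
As in \cite[Section 4]{CGVT1}, differentiating \eqref{expression} shows that the image of $d\Phi$ is
\[T=I_d+S_1Q_1+\cdots+S_1Q_l.\]

\begin{defn}
The presentation is {\bf rigid} if the only linear maps $A_i:H_i\to\CC^{n+1}$, $i\in[l]$, satisfying
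\begin{equation}\label{system}
\sum_{i\notin\alpha}M_{\alpha\cup i}(p_\alpha)\,A_i(p_\alpha)\in\CC p_\alpha\qquad\text{for all }\alpha
\end{equation}
are scalar multiples of the inclusions. The pair $(n,l)$ is {\bf rigid} if there is a rigid presentation with $d=r$.
\end{defn}

Scalars always solve the linear system \eqref{system}, so rigidity is an open condition. It is preserved if all the $M_\sigma$ are multiplied by a form with no zero on $\XX$. Thus, if $(n,l)$ is rigid, the generic presentation is rigid for every $d\geq r$.

\begin{lem}\label{equiv}
A presentation is rigid if and only if both of the following hold.
\begin{enumerate}
\item[$(i)$] If $u_i\in S_1$ and $\sum u_iQ_i\in I$, then $u_i\in\CC L_i$ for all $i$.
\item[$(ii)$] The space $T:S_1=\{G\in S_{d-1}\mid S_1G\subseteq T\}$ equals $I_{d-1}+\langle Q_1,\ldots,Q_l\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{values}, the system \eqref{system} says that $\sum Q_i(p)A_i(p)\in\CC p$ at each point $p$ of $\XX$, the sum being over the $i$ with $p\in H_i$. Looking at $x_0G,\ldots,x_nG$, we see that $G\in T:S_1$ if and only if there are $A_i$ with
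\begin{equation}\label{G}
\sum Q_i(p)A_i(p)=G(p)\,p\qquad\text{for all }p\in\XX.
\end{equation}
So rigidity implies $(ii)$. It also implies $(i)$: take $A_i(p)=u_i(p)v$ for a fixed $v\neq0$, and note that such a map is scalar only if it is zero.

Conversely, let $(A_i)$ solve \eqref{system}. By Lemma \ref{basic}, some $G\in S_{d-1}$ satisfies \eqref{G}. By $(ii)$, $G\equiv\sum c_iQ_i$ modulo $I$. Applying $(i)$ to each coordinate of the maps $A_i-c_i$ gives $A_i=c_i$.
\end{proof}

Two presentations of a generic form must yield the same tangent space. This is a standard starting point in the study of identifiability; see \cite{CO}. We now recover the configuration from the tangent spaces of $\cS$.

\begin{thm}\label{criterion}
If $(n,l)$ is rigid, then for every $d\geq r$ the generic $F\in\cS$ vanishes on exactly one $\XX(l)$.
\end{thm}

\begin{proof}
By Lemma \ref{equiv} $(i)$, $\dim T=\dim I_d+ln$, so $\dim\cS=\dim\Sigma$. Hence no proper closed subset of $\Sigma$ dominates $\cS$. Let $F\in\cS$ be generic and let $\XX,\XX'\subseteq V(F)$. We may then assume that both come from generic presentations of $F$, and that $T=T_F\cS=T'$. By Lemma \ref{equiv} $(ii)$,
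\begin{equation}\label{same}
I_{d-1}+\langle Q_1,\ldots,Q_l\rangle=I'_{d-1}+\langle Q'_1,\ldots,Q'_l\rangle.
\end{equation}
All congruences below are modulo $I$.

\smallskip
{\it Case $d\geq r+2$.} Let $G\in I'_{d-2}$ and write $x_aG\equiv\sum_ic_{a,i}Q_i$. Computing $x_ax_bG$ in two ways and using Lemma \ref{equiv} $(i)$ gives $c_{a,i}x_b-c_{b,i}x_a\in\CC L_i$. If $c_{a,i}\neq0$, these are $n\geq2$ independent forms as $b\ne a$ varies, which is absurd. So $G\in I$. Since $I'_{d-2}$ cuts out $\XX'$, we get $\XX\subseteq\XX'$, and so $\XX=\XX'$.

\smallskip
{\it Case $d=r+1$.} Write $L'_\sigma\equiv\sum_ic_{\sigma,i}Q_i$. It suffices to show that all the coefficients vanish. Suppose $c_{\sigma,i}\neq0$. For $j\notin\sigma$ and $k\in\sigma$, put $\tau=(\sigma\setminus k)\cup j$. From $L'_jL'_\sigma=L'_kL'_\tau$ we get $c_{\sigma,i}L'_j-c_{\tau,i}L'_k\in\CC L_i$, so $L_i\in\langle L'_j,L'_k\rangle$. Using two values of $k$, we find that $H_i=H'_j$ for every $j\notin\sigma$.

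There are $n-1$ such indices $j$, so $n=2$. Moreover $\sigma$ determines $i$, so $L'_\sigma\equiv c_{\sigma,i}Q_i$. By \eqref{values}, $Q_i$ is nonzero at the $r$ points of $\XX$ on the line $V(L_i)$. These points are therefore different from the $r$ points of $\XX'$ on that line. As $2r>d$, the form $F$ vanishes on the line. This is false for generic $F\in I_d$.

\smallskip
{\it Case $d=r$.} Now the $M_\sigma$ are nonzero constants. Put $P(y)=\sum M_\sigma y_\sigma\in\CC[y_1,\ldots,y_l]$, so that $F=P(L)$ and $Q_i=(\partial_iP)(L)$. Define $P'$ likewise.

The map $S_1^l\to S_r$, $(u_i)\mapsto\sum u_iQ_i$, is injective. Indeed, an element of the kernel has $u_i=c_iL_i$. Since the $L_\sigma$ are independent, $\sum_{i\in\sigma}c_i=0$ for all $\sigma$, and so all $c_i=0$. By Lemma \ref{equiv} $(ii)$, the spaces
\[\mathcal D_G=S_1\cdot(T_G\cS:S_1)\]
therefore form a subbundle of rank $l(n+1)$ of the tangent bundle of $\cS$ near $F$.

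Keep $P$ and $P'$ fixed and let $L$ and $L'$ vary. Both $L\mapsto P(L)$ and $L'\mapsto P'(L')$ parametrize submanifolds through $F$ whose tangent space at every point $G$ is $\mathcal D_G$. These submanifolds coincide near $F$, because each is swept out by the flows of the local sections of $\mathcal D$. So there is a local biholomorphism $L=\psi(L')$ of $S_1^l$ with $P(\psi(L'))=P'(L')$.

By \eqref{same}, $Q'_k=\sum_ig_{ik}Q_i$ for an invertible matrix $g=g(L')$. Write $L=\sum_a x_a\ell_a$ and $L'=\sum_a x_a\ell'_a$ with $\ell_a,\ell'_a\in\CC^l$. Differentiating $P(\psi(L'))=P'(L')$ gives
\[d\ell_a=g\,d\ell'_a\qquad(a=0,\ldots,n).\]
Thus $\ell_a$ is a function of $\ell'_a$ alone, and so is its Jacobian matrix $g$. This holds for both $a=0$ and $a=1$, so $g$ is constant. Also
\[\sum_i\ell_{a,i}Q_i=\frac{\partial F}{\partial x_a}=\sum_k\ell'_{a,k}Q'_k,\]
so $\ell_a=g\ell'_a$. Hence $L=gL'$ and $P'=P\circ g$.

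Since $\partial_k^2P'=0$ for all $k$, every column $v$ of $g$ satisfies
\[\sum_{i<j}v_iv_j\,\partial_i\partial_jP=0.\]
We claim that the $\partial_i\partial_jP$ with $i<j$ are independent for generic $P$. It is enough to check this for $P=\sum y_\sigma$. There a relation with coefficients $c_{ij}=c_{ji}$ says that $\sum_{\{i,j\}\subset B}c_{ij}=0$ whenever $|B|=n+1$. Subtracting two such equations gives $\sum_{j\in B_0}(c_{ij}-c_{i'j})=0$ for every $n$-subset $B_0$ of $[l]\setminus\{i,i'\}$. As $l-2>n$, we get $c_{ij}=c_{i'j}$. So the $c_{ij}$ are all equal, and hence zero.

Each column of $g$ therefore has a single nonzero entry, and $L=gL'$ gives $\XX=\XX'$.
\end{proof}

\section{Base cases: $\XX(6)$ in $\PP^2$, and $\XX(7)$ in $\PP^3$ and $\PP^4$}

In this section and the next, $d=r$ and the $L_i$ are generic. The first half of the next proof is the classical reason why L\"uroth's porism stops at five lines; compare \cite{Ba}.

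\begin{lem}\label{base26}
The pair $(2,6)$ is rigid.
\end{lem}

\begin{proof}
Take all $M_\sigma=1$. For $i<j$, represent $V(L_i,L_j)$ by the vector $p$ with $u(p)=\det(u,L_i,L_j)$ for all $u\in S_1$. At this point $Q_i=Q_j\neq0$ and the other $Q_k$ vanish. We check the two conditions of Lemma \ref{equiv}.

$(i)$ If $\sum u_iQ_i\in I$, then $\det(u_i+u_j,L_i,L_j)=0$ for all $i,j$. So the matrix $b_{ij}=\det(u_i,L_i,L_j)$ is symmetric. It annihilates the linear relations among the $L_j$, so $b_{ij}=b(L_i,L_j)$ for a symmetric bilinear form $b$ on $S_1$. Now $b(L_i,L_i)=0$, and six generic points do not lie on a conic. Hence $b=0$ and $u_i\in\CC L_i$.

$(ii)$ Choose $v_1,\ldots,v_6$ spanning $\CC^3$ with $\sum L_i\otimes v_i=0$. For any $u_i\in S_1$,
\[\sum_{i<j}\det(u_i+u_j,L_i,L_j)\,v_i\wedge v_j=\sum_{i,j}\det(u_i,L_i,L_j)\,v_i\wedge v_j=0.\]
Let $G\in T:S_1$, and let $G_{ij}$ be the value of $G/Q_i$ at $V(L_i,L_j)$. These fifteen numbers determine the quartic $G$. Applying the identity above to the elements of $S_1G$ gives
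\[\sum_{i<j}G_{ij}\,(L_i\wedge L_j)\otimes(v_i\wedge v_j)=0.\]
The $Q_i$ are independent by $(i)$, so we only need $\dim(T:S_1)\le6$. It is thus enough that these fifteen tensors span a space of dimension nine. Equivalently, the nine $2\times2$ minors of $\sum t_iL_i\otimes v_i$ should be independent polynomials in $t_1,\ldots,t_6$.

Use $L_1,L_2,L_3$ and $v_4,v_5,v_6$ as bases, and write $L_{3+j}=\sum_{i\le 3} m_{ij}L_i$. The matrix then has entries $m_{ij}z_{ij}$, where $z_{ij}=t_{3+j}-t_i$. Independence of its minors is an open condition on $(m_{ij})$, so we may test it with $m_{ii}=0$ and $m_{ij}=1$ for $i\ne j$. Up to sign, the minors become the nine distinct squarefree monomials $z_{ij}z_{ji}$ and $z_{ij}z_{jk}$, where $\{i,j,k\}=\{1,2,3\}$. The only linear relation among the six $z_{ij}$ is
\[z_{12}+z_{23}+z_{31}-z_{21}-z_{32}-z_{13}=0.\]
Every nonzero quadratic multiple of the left side involves a square. So the minors are independent.
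\end{proof}

In the other cases we degenerate \eqref{system} until the unknowns separate. Call a set of vectors a {\bf frame} of a vector space $E$ if it spans $E$ and every endomorphism of $E$ having them all as eigenvectors is scalar. For instance, $\dim E+1$ vectors, any $\dim E$ of which are independent, form a frame.

Given a list $\sigma_1,\sigma_2,\ldots$ of distinct $r$-subsets of $[l]$, say that $\alpha$ is {\bf assigned to} $i$ if the first member of the list containing $\alpha$ is $\alpha\cup i$.

\begin{lem}\label{list}
Suppose that for each $i$, the $p_\alpha$ with $\alpha$ assigned to $i$ include a frame of $H_i$. Then $(n,l)$ is rigid.
\end{lem}

\begin{proof}
Put $M_{\sigma_m}=t^m$, and $M_\sigma=0$ if $\sigma$ is not listed. Divide each nontrivial equation of \eqref{system} by the lowest power of $t$ in it. At $t=0$ the system says that $A_i(p_\alpha)\in\CC p_\alpha$ whenever $\alpha$ is assigned to $i$. It has only scalar solutions, and by semicontinuity the same holds for generic $t$.
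\end{proof}

\begin{lem}\label{base37}
The pair $(3,7)$ is rigid.
\end{lem}

\begin{proof}
List the complements of the pairs $12,34,13,24,56,57,67$, in this order. The point $V(L_i,L_j,L_k)$ is assigned to $i$ when $jk$ is the first of these pairs contained in $\{i,j,k\}$. For $i\geq5$ this happens for $jk=12,34,13,24$. For $i\le4$ it happens for $jk=34,56,57,67$. In both cases we get four points of the plane $V(L_i)$, no three of them collinear.
\end{proof}

Now let $r=4$, that is, $l=n+3$. The map $p\mapsto(L_i(p))$ identifies $\CC^{n+1}$ with the space of linear relations among $l$ generic vectors $v_i\in\CC^2$, and $p_\alpha$ becomes the relation supported on the triple $\alpha$. We identify $\alpha$ with $p_\alpha$. For $B\subseteq[l]$, the relations supported in $B$ form a space $E_B$ of dimension $|B|-2$, and $H_i=E_{[l]\setminus i}$. We use two rules.
\begin{enumerate}
\item[(A)] A triple containing an element that is in no other triple of a family takes no part in any linear dependence of the family.
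\item[(B)] A {\bf quadrilateral}, that is, a family $123,145,246,356$ up to relabelling, is independent.
\end{enumerate}
Rule (A) is clear. In (B), a dependence must involve all four triples, by (A). Its coordinates $1,2,4$ then express the ratio of the first two coordinates of $p_{123}$ in terms of $p_{145}$ and $p_{246}$. This is impossible, because that ratio varies with $v_3$.

\begin{lem}\label{base47}
The pair $(4,7)$ is rigid.
\end{lem}

\begin{proof}
Index the forms by $\ZZ/7$, and let $\Lambda_i=\{i+1,i+2,i+4\}$ be the lines of the Fano plane. List the complements of the lines, followed by the sets $\Lambda_i\cup i$. A triple that is not a line lies in the complement of exactly one line. The only listed set containing $\Lambda_i$ is $\Lambda_i\cup i$. So the assignment is invariant under translation, and the triples assigned to $0$ are
\[356,\quad146,\quad125,\quad234,\quad124.\]
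The first four form a quadrilateral. Any other four are independent by repeated use of (A). So the five triples form a frame of $H_0$.
\end{proof}

\section{Induction Step: $\XX(l)$ in $\PP^n$}

We first increase $n$, keeping $r=4$.

\begin{lem}\label{stepn}
The pair $(n,n+3)$ is rigid for all $n\geq5$.
\end{lem}

\begin{proof}
Label a set $B$ as $\ZZ/m\cup\{\infty\}$. The triples $\{\infty,j,j+1\}$ form a {\bf wheel} on $B$ with hub $\infty$. By (A), any $m-1$ of them are independent, so a wheel is a frame of $E_B$. By Lemma \ref{list}, it suffices to prove the following for all $l\geq8$.
\begin{quote}
There are a list and a wheel on $[l]$ such that, for each $i$, the triples assigned to $i$ and not in the wheel include a frame of $E_{[l]\setminus i}$.
\end{quote}

For $l=8$, use $\ZZ/7\cup\{\infty\}$. List the sets $\Lambda_i\cup\infty$ and $(\ZZ/7)\setminus\Lambda_i$. They form the Steiner system $S(3,4,8)$: each triple lies in exactly one of them. So the seven triples assigned to any element form a Fano plane. Five lines of a Fano plane consist of a quadrilateral and a line through the point that the quadrilateral misses. They are independent by (A) and (B), so any six lines form a frame. The triple $\{\infty,j,j+1\}$ is assigned to $j+3$, so removing the wheel costs each element at most one triple.

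Suppose the statement holds for $\ZZ/m\cup\{\infty\}$, where $m\geq7$, with the wheel $\{\infty,j,j+1\}$. Add an element $*$. The new list consists of the following four groups, in order:
\begin{itemize}
\item the sets $\{*,\infty,j,j+1\}$ for $j=1,\ldots,m$;
\item the old list;
\item the sets $\{*,j-1,j,j+1\}$;
\item the sets $\{*,j-1,j,j+2\}$.
\end{itemize}
The new wheel has hub $*$, and its cyclic order is $\infty,4,5,\ldots,m,1,3,2$.

The old wheel is assigned to $*$, and is the required frame for $*$. The other old triples keep their assignments. Since $m\geq 7$, the differences $\pm1,\pm2,\pm3$ are distinct modulo $m$. It follows that each old element is also assigned two triples that contain $*$ and are not in the new wheel:
\[
\begin{array}{c|ll}
\infty&\{*,1,2\}&\{*,3,4\}\\
2&\{*,\infty,1\}&\{*,1,4\}\\
j\neq2,\infty&\{*,j-1,j+1\}&\{*,j-1,j+2\}.
\end{array}
\]

It remains to see that a frame of $E_B$, together with two triples of $B\cup *$ containing $*$, is a frame of $E_{B\cup *}$. These vectors span. After subtracting a scalar, an endomorphism having them as eigenvectors kills the hyperplane $E_B$. If it is nonzero, its image is a line. This line contains both new vectors, since they are not in the kernel. That is impossible.
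\end{proof}

\begin{thm}\label{allrigid}
The pair $(n,l)$ is rigid if $n=2$ and $l\geq6$, if $n=3$ and $l\geq7$, and if $n\geq4$ and $l\geq n+3$.
\end{thm}

\begin{proof}
The smallest $l$ is covered by Lemmas \ref{base26}, \ref{base37}, \ref{base47} and \ref{stepn}. For larger $l$, take a rigid presentation of a form $G$ for $(n,l-1)$ with all coefficients nonzero, and consider $F=L_lG$.

The equations \eqref{system} with $l\in\alpha$ are those of $G$, so $A_1,\ldots,A_{l-1}$ are scalar. The others say that each $p_\alpha$ with $l\notin\alpha$ is an eigenvector of $A_l$. These vectors span $H_l$. If two such $\alpha$ differ in one element, the line through the corresponding points contains $r\geq3$ points of $\XX$, so the two eigenvalues agree. Hence $A_l$ is scalar too.
\end{proof}

\section{The last case: $\XX(6)$ in $\PP^3$}

For $(n,l)=(3,6)$ the system \eqref{system} has $60$ equations in $72$ unknowns, so it has non-scalar solutions. We will instead follow a hypothetical second configuration as the first one degenerates. (Degeneration to singular members is also the strategy of \cite{LPT}, with a different method.)

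Use coordinates $w,x_1,x_2,x_3$, and let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. Write the six forms as $X_i\pm W_i$, and put $q_i=X_i^2-W_i^2$. The {\bf cube} $L^0$ is the arrangement with $X_i=x_i$ and $W_i=w$. Its eight {\bf vertices} are $(1:\pm1:\pm1:\pm1)$. Four of its faces pass through the point $o_k=V(w,x_i,x_j)$, which we represent by the vector with $x_k=1$.

In this section $d\ge 4$, and $I$ is the ideal generated by the products of four distinct faces of the cube. Let $R\subset S_d$ be the space of forms singular at $o_1,o_2,o_3$.

\begin{lem}\label{cubeideal}
The space $I_d$ consists of the members of $R$ vanishing at the vertices. It has codimension $20$ in $S_d$.
\end{lem}

\begin{proof}
The ideal $I$ is generated by the $q_iq_j$ and the spaces $q_i\langle w,x_j\rangle\langle w,x_k\rangle$, which gives one inclusion. The space $R$ has codimension $12$. A basis consists of the products $w^s\prod q_i^{m_i}x_i^{\epsilon_i}$ of degree $d$ with $\epsilon_i\in\{0,1\}$ and $2m_i+\epsilon_i\le d-2$. The eight products with all $m_i=0$ are independent on the vertices. If $m_i>0$, the factors not involving $x_i$ have total degree at least two, so the product lies in $I$.
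\end{proof}

Since $20$ is also the generic codimension, $\Sigma$ extends to a vector bundle over a neighbourhood of $L^0$ in $(\check\PP^3)^6$, and $\Phi$ extends with it. Near $L^0$ we normalize the forms so that $X_i-x_i$ and $W_i$ lie in $\langle w,x_j,x_k\rangle$. Put
\[\delta_k=\det(X_i,X_j,W_i,W_j).\]
On a tangent vector $(\dot X,\dot W)$ at $L^0$ we have $d\delta_k=\pm(\dot W_i-\dot W_j)(o_k)$. These three differentials are independent.

Suppose $F_0\in I_d$ has an ordinary double point at $o_k$. In the chart $x_k=1$, each $G$ near $F_0$ has a unique critical point $c_k(G)$ near $o_k$. The critical value $\Delta_k(G)=G(c_k(G))$ is holomorphic in $G$, and
\begin{equation}\label{dDelta}
d\Delta_k|_G(G_1)=G_1(c_k(G)).
\end{equation}
Where $\delta_k=0$, four of the planes meet in a point near $o_k$. At that point all the $L_\sigma$ are singular and all the $Q_i$ vanish. So $\Delta_k\circ\Phi$ and its differential vanish along $\delta_k=0$. Hence $\Delta_k\circ\Phi$ is divisible by $\delta_k^2$.

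\begin{lem}\label{goodF}
For all $F_0$ in a nonempty Euclidean open subset of $I_d$, and for each $k$, the following hold.
\begin{enumerate}
\item[$(i)$] $F_0$ has an ordinary double point at $o_k$.
\item[$(ii)$] The map $(\Phi,\delta_k)$ is an immersion at $(L^0,F_0)$.
\item[$(iii)$] The function $(\Delta_k\circ\Phi)/\delta_k^2$ is nonzero at $(L^0,F_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions are open, so one example suffices. We give one for $d=4$. For larger $d$, multiply it by a form with no zero at the vertices or the $o_k$. By Lemma \ref{cubeideal}, this does not affect the computations below.

Fix distinct positive real numbers $a_1,a_2,a_3$, put
\[F=\sum_{(i,j,k)}(a_kq_iq_j+q_kX_iW_j),\]
and let $F_0$ be its value at the cube. Apart from terms with at least three factors vanishing at $o_k$, the form $F$ is $q_kK_k$, where $K_k=a_jq_i+a_iq_j+X_iW_j$. The tangent cone of $F_0$ at $o_k$ is therefore
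\[a_jx_i^2+a_ix_j^2-(a_i+a_j)w^2+x_iw.\]
It is nondegenerate, which proves $(i)$.

A vector in $\ker d\Phi$ is determined by a first order motion $(\dot X,\dot W)$ of the planes for which the derivative $\dot F$ of the expression above lies in $I_4$. Write $\xi_i,\eta_i,\xi_j,\eta_j$ for the values of $\dot X_i,\dot W_i,\dot X_j,\dot W_j$ at $o_k$. Then $\dot F$ is singular at $o_k$ if and only if
\[2a_j(\xi_ix_i-\eta_iw)+2a_i(\xi_jx_j-\eta_jw)+\xi_iw+\eta_jx_i=0.\]
This means that, for some $s_k\in\CC$,
\begin{equation}\label{motion}
(\xi_i,\eta_i,\xi_j,\eta_j)=s_k\Big(1,\ \frac{1+4a_ia_j}{2a_j},\ 0,\ -2a_j\Big).
\end{equation}
The value of $d\delta_k$ is then a nonzero multiple of $s_k$.

On the vertices, where $w=1$ and $x_i^2=1$, we have
\[\dot F=2\sum_{(i,j,k)}(x_i\dot X_i-\dot W_i)x_j.\]
Reduce this modulo the $x_i^2-1$. The vanishing of the coefficients of $x_1x_2x_3$ and of $1$ gives
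\[s_1+s_2+s_3=0,\qquad a_3s_1+a_1s_2+a_2s_3=0.\]
So if one $s_k$ vanishes, they all do. In that case $\dot X_i=\mu_iw$ and $\dot W_i=\nu_iw$ for constants $\mu_i,\nu_i$. Then $\sum(\mu_ix_ix_j-\nu_ix_j)$ vanishes on the vertices, so $\mu_i=\nu_i=0$. This proves $(ii)$.

For $(iii)$, move the planes by adding to $X_i,W_i,X_j,W_j$ the multiples of $tx_k$ given by \eqref{motion} with $s_k=1$. The gradient of $F$ at $o_k$ is $O(t^2)$, so
\[\Delta_k(F)=F(o_k)+O(t^4)=-(a_j+a_j\eta_i^2+a_i\eta_j^2)\,t^2+O(t^3).\]
The coefficient of $t^2$ is nonzero.
\end{proof}

Fix a generic $F_0$ in this open set. It has three further properties.
\begin{itemize}
\item Its only singular points are the $o_k$. Indeed, it is smooth at the vertices, and Bertini's theorem applies elsewhere. In particular $F_0$ is irreducible.
\item The curve $V(F_0,w)$ is integral. This again follows from Bertini's theorem, since $I$ restricts to $(x_1x_2,x_1x_3,x_2x_3)^2$ on the plane $w=0$.
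\item The surface $V(F_0)$ contains no line through $o_k$. To see this, let $k=3$. Such lines correspond to points $(w:x_1:x_2)\in\PP^2$. Unless $q_1=q_2=0$ or $w=x_1x_2=0$, the generators of $I$ have restrictions to the line of degrees $0$, $1$ and $2$ in $x_3$. So all but six lines impose at least three conditions on $I_d$. Each of the six imposes at least one.
\end{itemize}

Multiplying $\delta_k$ by a unit, we may assume that
\begin{equation}\label{square}
\Delta_k\circ\Phi=\delta_k^2.
\end{equation}
By Lemma \ref{goodF} $(ii)$ and \eqref{square}, the point $(L^0,F_0)$ is isolated in its fibre. So there are a small ball $U\subset S_d$ about $F_0$ and a connected neighbourhood $\Omega$ of $(L^0,F_0)$ such that $\Phi:\Omega\to U$ is finite and each $(\Phi,\delta_k)$ embeds $\Omega$. The image $Z=\Phi(\Omega)$ is an irreducible closed analytic subset of $U$. It lies in $\cS$, and $\dim Z=\dim\Sigma=\dim\cS$. Let $\Omega_0\subset\Omega$ be the submanifold $\delta_1=\delta_2=\delta_3=0$. It is embedded by $\Phi$.

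We want to determine the large linear spaces in $\Phi(\Omega_0)$. We use a standard refinement of Bertini's theorem.

\begin{lem}\label{nodes}
Let $J$ be a finite dimensional space of holomorphic functions on an $m$-dimensional manifold. Suppose each $G$ in an open subset of $J$ has an ordinary double point $c(G)$ on its zero set, depending holomorphically on $G$. Then all members of $J$ vanish at $c(G)$. Their differentials there span a space of dimension $\operatorname{rank}dc|_G\le m/2$.
\end{lem}

\begin{proof}
Differentiating $G(c(G))=0$ gives $G_1(c(G))=0$ for all $G_1\in J$. If $\mathsf H$ is the Hessian of $G$ at $c(G)$, then $dc(G_2)=-\mathsf H^{-1}dG_2$. Differentiating once more gives $\mathsf H^{-1}(dG_1,dG_2)=0$. So the differentials span an isotropic subspace of a nondegenerate form.
\end{proof}

\begin{lem}\label{linear}
Let $J\subset S_d$ be a linear subspace of codimension $20$ that contains $F_0$ and a nonzero product of linear forms. If $J\cap U\subseteq\Phi(\Omega_0)$, then $J=I_d$.
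\end{lem}

\begin{proof}
{\it Step 1: $J\subseteq R$.} Each $G\in J\cap U$ is singular at the points $c_k(G)$. By Lemma \ref{nodes}, being singular at $o_k$ imposes at most one condition on $J$. So $J\cap R$ has codimension at most $23$ in $S_d$.

Suppose some $c_k$ is not constant on $J\cap U$. The Zariski closure $\gamma$ of its image is irreducible and lies in the base locus of $J$. As $F_0$ is irreducible, $\gamma$ is a curve. It is a plane curve, because $J$ contains a product of linear forms. It is not a line, because it passes through $o_k$. So its ideal is $(A,C)$ with $\deg A=1$ and $\deg C\geq2$.

Let $G\in J\cap R$. By Lemma \ref{nodes}, $dG=\varphi\,dF_0$ along $\gamma$ for a rational function $\varphi$ on $\gamma$. Then $F_0-tG$ is singular wherever $\varphi=1/t$. For small $t$ its only singular points are $o_1,o_2,o_3$, so $\varphi$ is constant. Thus $G-\varphi F_0$ is singular along the complete intersection $\gamma$, and
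\[J\cap R\subseteq\CC F_0+\big(R\cap(A,C)^2\big).\]
We reach a contradiction by showing that $R\cap(A,C)^2$ has codimension at least $25$ in $S_d$.

If $V(A)=V(w)$, then $\deg C=d$, since $V(F_0,w)$ is integral. So $(A,C)^2_d=w^2S_{d-2}$, which has codimension $(d+1)^2\geq25$. Otherwise, note that $(A,C)^2_d$ has codimension
\[HF(\gamma,d)+HF(\gamma,d-1)+HF(\gamma,d-\deg C)\ge 21.\]
Indeed, this sum is at least $9+7+5$ for a conic, and at least $12+9$ if $\deg C\geq3$. One of $o_1,o_2,o_3$ lies off $V(A)$, and being singular there imposes four more conditions. This proves that $J\subseteq R$.

It follows that for $G\in J\cap U$, the corresponding planes $V(X_i\pm W_i)$ contain $o_j$ and $o_k$. Put $w=1$. Then $G$ vanishes at the vertices of a box, obtained by translating the six faces of the cube. The translations $\theta(G)\in\CC^6$ depend holomorphically on $G$.

\smallskip
{\it Step 2: the case $d\geq5$.} For $u\in\CC^6$, let $u(p)\in\CC^3$ be the displacement of the vertex $p$ when the faces are translated by $u$. It is linear in $u$, and
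\[G\big(p+\theta(G)(p)\big)=0.\]
Let $\pi:J\to\CC^6$ be the differential of $\theta$ at $F_0$, and let $m$ be its rank. Differentiating once shows that $\ker\pi\subseteq I_d$. Its codimension in $I_d$ is $m$, because $\dim J=\dim I_d$. So we must show that $m=0$.

For $\lambda\in\CC^8$, put
\[\beta_\lambda(u,G)=\sum_p\lambda_p\,dG|_p(u(p)).\]
The space $N=\{\lambda\mid\beta_\lambda(\CC^6,F_0)=0\}$ has dimension at least two. Differentiating twice, in the directions $G_1\in J$ and $G_2\in\ker\pi$, gives
\[dG_2|_p\big(\pi(G_1)(p)\big)+dF_0|_p(u'(p))=0\]
for some $u'\in\CC^6$ independent of $p$. So for $\lambda\in N$, the form $\beta_\lambda$ induces a pairing of the $m$-dimensional spaces $\pi(J)$ and $I_d/\ker\pi$. If $m>0$, its determinant vanishes for some nonzero $\lambda\in N$. Then $\beta_\lambda(u,I_d)=0$ for some $u\neq0$.

Since $d\geq5$, the space $I_d$ contains the product of each $q_i$ with any squarefree monomial in $x_1,x_2,x_3$. So the gradients of a member of $I_d$ at the eight vertices can be prescribed arbitrarily. Hence $\lambda_pu(p)=0$ for all $p$, and $\lambda$ vanishes at the vertices of a face that $u$ moves. The condition $\lambda\in N$, applied to the four adjacent faces, is then a cyclic system of four equations in the other four $\lambda_p$. Its eight coefficients are distinct entries of the gradients of $F_0$, so they are generic. Thus $\lambda=0$, a contradiction.

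\smallskip
{\it Step 3: the case $d=4$.} Now $\dim J=15$. Put $V_i=\langle1,x_i,q_i\rangle$, with $q_i=x_i^2-1$. Then $R\subset V_1\otimes V_2\otimes V_3$, so the members of $R$ define hypersurfaces in $(\PP^2)^3$. The space $I_4$ consists of those containing $\Pi=V(q_1,q_2,q_3)\cong(\PP^1)^3$. Write
\[F_0=\sum_{(i,j,k)}(b_kq_iq_j+q_iB_i),\qquad b_k\in\CC,\quad B_i\in\langle1,x_j\rangle\otimes\langle1,x_k\rangle.\]

Each $V(B_i)$ is the graph of a generic isomorphism between two factors of $\Pi$. The composite of the three isomorphisms has two simple fixed points. So $B_1,B_2,B_3$ meet transversally at two points $P,P'\in\Pi$, whose coordinates $x_i$ are finite and satisfy $x_i(P)\ne x_i(P')$. At both points the $q_i$ and $B_i$ are local coordinates on $(\PP^2)^3$, so $F_0$ has ordinary double points there. The same argument applies to any $G\in J$ near $F_0$, using its own box. It gives double points $P(G)$ and $P'(G)$ near $P$ and $P'$.

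Put $z_i=x_i-x_i(P)$ and $y_i=x_i-x_i(P')$. The members of $R$ singular at both $P$ and $P'$ form the nine-dimensional space
\[J_0=\langle\, q_iy_jz_k,\ q_iz_jy_k,\ q_iq_j\,\rangle.\]
By Lemma \ref{nodes}, each of the two points imposes at most three conditions on $J$. Since $15=9+3+3$, we conclude that $J\supseteq J_0$ and that $G\mapsto P(G)$ has rank three.

So the base locus of $J$ contains a threefold through $P$, and this threefold lies in the base locus of $J_0$. Near $P$, the latter is given by $q_iz_j=q_iz_k=q_iq_j=0$. It is the union of $\Pi$ and three surfaces. Hence $J$ vanishes on $\Pi$, and $J=I_4$.
\end{proof}

\begin{thm}\label{sixplanes}
If $(n,l,r)=(3,6,4)$ and $d\geq4$, then the generic $F\in\cS$ vanishes on exactly one $\XX(6)$.
\end{thm}

\begin{proof}
We first show that $\Phi:\Omega\to Z$ has degree one. Take $z\in\Omega$ with $\delta_1(z)=0$ and $\delta_2(z)\ne0$. By \eqref{square}, $\delta_1$ vanishes on the whole fibre through $z$, so this fibre is $\{z\}$. By \eqref{square} again, $d\delta_2$ vanishes on $\ker d\Phi|_z$, so $\Phi$ is an immersion at $z$. Thus the degree is one, and $\Phi$ is an isomorphism over the complement of a nowhere dense analytic subset $Z'\subset Z$.

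Suppose the theorem is false. Choose generic points $(L^m,F_m)\in\Omega$ converging to $(L^0,F_0)$. Then $F_m$ is a smooth point of $\cS$ outside $Z'$, and $V(F_m)$ contains a configuration $\XX'_m$ different from that of $L^m$. Let $J_m$ be the degree $d$ part of the ideal of $\XX'_m$. It lies in $\cS$, and $\cS$ coincides with $Z$ near $F_m$. Since $J_m\cap U$ is connected, $J_m\cap U\subseteq Z$.

We claim that $\Delta_k$ has no zero on $J_m\cap U$. The function $\delta_k\circ\Phi^{-1}$ is a holomorphic square root of $\Delta_k$ on $(J_m\cap U)\setminus Z'$. By Riemann's extension theorem, $\Delta_k$ is a square on all of $J_m\cap U$. So at any zero $G$, its differential vanishes on $J_m$. By \eqref{dDelta}, the singular point $c_k(G)$ of $G$ is then a base point of $J_m$, that is, a point of $\XX'_m$. But the members of $J_m$ singular at a point of $\XX'_m$ form a set of codimension three. A nonempty zero set of a holomorphic function has codimension at most one, so the claim follows.

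Pass to a subsequence for which $J_m$ converges to a subspace $J$, and the planes of $\XX'_m$ converge to planes $V(L'_1),\ldots,V(L'_6)$. Then $F_0\in J$, $J\cap U\subseteq Z$, and $L'_\sigma S_{d-4}\subseteq J$ for all $\sigma$. Since $\Delta_k(F_0)=0$, the claim and Hurwitz's theorem show that $\Delta_k$ vanishes identically on $J\cap U$. By \eqref{square}, $J\cap U\subseteq\Phi(\Omega_0)$. So $J=I_d$ by Lemma \ref{linear}.

Thus every $L'_\sigma$ vanishes at the vertices and is singular at the $o_k$. So each vertex lies on at least three of the limit planes, and each $o_k$ on at least four. A plane contains at most four vertices. Hence each limit plane contains exactly four, and each vertex lies on exactly three limit planes. In particular no limit plane is $V(w)$, so each contains at most two of the $o_k$. Hence each contains exactly two, and each $o_k$ lies on exactly four. The limit planes are therefore faces of the cube, two in each direction. The two in a given direction are distinct, since all vertices lie on the same number of limit planes.

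After reordering, the planes of $\XX'_m$ thus converge to $L^0$. For large $m$ they give a second point of $\Omega$ over $F_m$. This contradicts $F_m\notin Z'$.
\end{proof}

This was the last case needed for the main theorem.

\begin{proof}[Proof of Theorem \ref{mainresult}, (2), for $e=0$.]
By \cite[Theorem 1.2]{CGVT1}, the hypothesis $\cS\neq S_d$ leaves three possibilities: $(n,l,r,d)=(2,5,4,4)$; or $n=2$ and $l\geq6$; or $n\geq3$ and $l\geq n+3$. In the first, $\cS$ is the hypersurface of L\"uroth quartics (see \cite[Theorem 1.1]{CGVT2}) and $\dim\Sigma=\dim S_4$, so $f=1$. The pair $(n,l)=(3,6)$ is Theorem \ref{sixplanes}. All the other pairs are covered by Theorems \ref{allrigid} and \ref{criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} W. Barth, {\it Moduli of vector bundles on the projective plane}. Invent. Math. {\bf 42} (1977), 63--91.

\bibitem{BCFS} F. Bastianelli, C. Ciliberto, F. Flamini, P. Supino, {\it On complete intersections containing a linear subspace}. Geom. Dedicata {\bf 204} (2020); arXiv:1812.06682.

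\bibitem{CGVT1} E. Carlini, E. Guardo, A. Van Tuyl, {\it Star configurations on generic hypersurfaces}. J. Algebra {\bf 407} (2014); arXiv:1204.0475.

\bibitem{CGVT2} E. Carlini, E. Guardo, A. Van Tuyl, {\it Plane curves containing a star configuration}. J. Pure Appl. Algebra {\bf 219} (2015); arXiv:1309.0536.

\bibitem{CVT} E. Carlini, A. Van Tuyl, {\it Star configuration points and generic plane curves}. Proc. Amer. Math. Soc. {\bf 139} (2011); arXiv:1001.4504.

\bibitem{CO} L. Chiantini, G. Ottaviani, {\it On generic identifiability of 3-tensors of small rank}. SIAM J. Matrix Anal. Appl. {\bf 33} (2012), 1018--1037.

\bibitem{DM} O. Debarre, L. Manivel, {\it Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete}. Math. Ann. {\bf 312} (1998), 549--574.

\bibitem{ELS} G. Ellingsrud, J. Le Potier, S. A. Str{\o}mme, {\it Some Donaldson invariants of $\CC\PP^2$}. In: Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. {\bf 179}, Dekker, 1996.

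\bibitem{ES} G. Ellingsrud, S. A. Str{\o}mme, {\it Bott's formula and enumerative geometry}. J. Amer. Math. Soc. {\bf 9} (1996); arXiv:alg-geom/9411005.

\bibitem{GHM} A. V. Geramita, B. Harbourne, J. Migliore, {\it Star configurations in $\PP^n$}. J. Algebra {\bf 376} (2013), 279--299.

\bibitem{LPT} J. Le Potier, A. Tikhomirov, {\it Sur le morphisme de Barth}. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 34} (2001); arXiv:math/0003016.

\bibitem{To} M. Toma, {\it Birational models for varieties of Poncelet curves}. Manuscripta Math. {\bf 90} (1996); arXiv:alg-geom/9601002.

\end{thebibliography}

\end{document}
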